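\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cK}{\mathscr K}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
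\newcommand{\bz}{\mathbf z}
\allowdisplaybreaks

\begin{document}

\title[Two-sided estimates for Poisson stochastic integrals]{Two-sided estimates for Poisson stochastic integrals in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided $L^p$-estimates for vector-valued integrals against a compensated Poisson random measure, in terms of a norm built from the integrand and the intensity measure alone. They hold in every Banach space for deterministic integrands, and in every UMD space for adapted integrands. The norm is an infimum over positive kernels. We show that kernels of bounded order suffice in iterated Lebesgue spaces but not in all UMD spaces, and we characterize the L\'evy measures on an arbitrary separable Banach space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tilde N$ be a compensated Poisson random measure on $\R_+\times J$ with intensity $\mathrm dt\times\nu$, and let $\phi$ be a simple, adapted process with values in a Banach space $X$. We study the problem of expressing the $p$-th moment of
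\[
\int_{\R_+\times J}\phi\dd\tilde N,
\]
up to constants, through $\phi$ and the intensity measure alone. For Hilbert spaces and $p=2$ the It\^o isometry does this. For commutative and non-commutative $L^q$-spaces, $1<p,q<\infty$, the problem was solved by Dirksen \cite{Dir14}; see \cite{DY19} for other random measures.

For more general spaces, Dirksen, Maas and van Neerven \cite[Theorems 2.11 and 2.13]{DMN13} obtained one-sided bounds. If $X$ has martingale type $s\in(1,2]$ and $p\ge s$, then
\begin{equation}\label{eq:DMN}
\E\sup_{t>0}\Big\|\int_{(0,t]\times J}\phi\dd\tilde N\Big\|^p\lesssim_{p,s,X}\E\|\phi\|^p_{L^s(\R_+\times J;X)\cap L^p(\R_+\times J;X)}.
\end{equation}
For $1<p\le s$ the intersection is replaced by a sum, and the reverse inequalities hold under martingale cotype $s$. The two bounds meet only in spaces isomorphic to a Hilbert space, and finding sharp bounds was left as an open problem. Two-sided estimates are known in UMD spaces, but their right-hand sides again contain a Poisson random measure. It appears as an independent copy of $\tilde N$ in \cite[Theorem 4.5]{DMN13} and \cite{Yar20b}, and through a $\gamma$-radonifying norm over $L^2(N)$ in \cite{Yar20a}.

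In the first part of this article we remove the random measure from the right-hand side. For a function $f$ from a measure space $(E,\mu)$ to $X$ we put
\begin{equation}\label{eq:normIntro}
\|f\|_{\cK_p(E;X)}^p=\inf\sum_{n\ge0}\frac1{n!}\int_{E^n}F_n\dd\mu^{\otimes n}.
\end{equation}
The infimum is taken over all \emph{non-negative} symmetric functions $F_n$ such that, for all finite families $z_1,\dots,z_m\in E$,
\[
\frac1{2^m}\sum_{\eps\in\{-1,1\}^m}\Big\|\sum_{i=1}^m\eps_if(z_i)\Big\|^p\le\sum_{I\subseteq\{1,\dots,m\}}F_{|I|}\big((z_i)_{i\in I}\big).
\]
This condition does not involve $\mu$. Theorem~\ref{thm:det} states that in every Banach space, for every $1\le p<\infty$ and every simple $f$,
\[
\frac12\Big\|\int_Ef\dd\tilde N\Big\|_{L^p(\Omega;X)}\le\|f\|_{\cK_p(E;X)}\le8\Big\|\int_Ef\dd\tilde N\Big\|_{L^p(\Omega;X)}.
\]
In Theorem~\ref{thm:UMD} we deduce, for UMD spaces and $1\le p<\infty$, the It\^o isomorphism
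\begin{equation}\label{eq:ItoIntro}
\E\sup_{t>0}\Big\|\int_{(0,t]\times J}\phi\dd\tilde N\Big\|^p\eqsim_{p,X}\E\|\phi\|^p_{\cK_p(\R_+\times J;X)}.
\end{equation}
In UMD spaces this contains \eqref{eq:DMN} and its companions (Example~\ref{ex:type}). No estimate of the form \eqref{eq:ItoIntro} holds outside the UMD class or for $p<1$ (Remark~\ref{rem:sharp}). For adapted integrands in non-UMD spaces the bounds of \cite{DMN13} are therefore not superseded.

The functions $F_n$ are a weighted, continuous version of Talagrand's fractional covers \cite{Tal10}. The key step, Lemma~\ref{lem:Li}, carries over to Poisson space the Fourier argument by which Li \cite{Li26} proved the fractional discrete convexity conjecture. For deterministic integrands and $p=1$, the closest earlier results are the decomposition theorem of Bednorz and Martynek \cite{BM22} and the small cover theorems of Park and Pham \cite{PP24} and Bednorz, Martynek and Meller \cite{BMM}. Together they describe the expected supremum of an infinitely divisible process by chaining functionals and covers. Theorem~\ref{thm:det} gives a single norm on the integrand, with absolute constants for all $p$, and uses no chaining.

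Like the norm of a sum space, \eqref{eq:normIntro} is variational. One would prefer a formula with boundedly many integrations, that is, with $F_n=0$ for $n>k(p,X)$. In Section~\ref{sec:order} we show that this is possible in all iterated Lebesgue spaces, where we also obtain closed formulas. In general it is impossible, even in a space whose UMD constant is arbitrarily close to $1$ (Theorem~\ref{thm:counter}). The last section characterizes the L\'evy measures on an arbitrary separable Banach space.

\section{The kernel norm}\label{sec:kernel}

Let $(E,\mathscr E,\mu)$ be a $\sigma$-finite measure space. We equip the set $\bE=\bigcup_{n\ge0}E^n$ of finite tuples, where $E^0=\{\varnothing\}$, with the measure
\[
\Lambda=\sum_{n\ge0}\frac1{n!}\,\mu^{\otimes n},
\]
and write $\Lambda(F)=\int F\dd\Lambda$. For $\bz\in E^n$ we put $|\bz|=n$. The subtuple indexed by $I\subseteq[n]=\{1,\dots,n\}$ is denoted by $\bz_I$, and $\by\bz$ is the concatenation of $\by$ and $\bz$. If $H$ is non-negative or integrable on $\bE^m$, then
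\begin{equation}\label{eq:split}
\int_{\bE}\sum_{(I_1,\dots,I_m)}H(\bz_{I_1},\dots,\bz_{I_m})\dd\Lambda(\bz)=\int_{\bE^m}H\dd\Lambda^{\otimes m},
\end{equation}
where the sum runs over the ordered partitions of $[|\bz|]$ into $m$ possibly empty sets. This holds because $n!/(n_1!\cdots n_m!)$ partitions of $[n]$ have the sizes $n_1,\dots,n_m$.

\begin{definition}
A \emph{kernel} is a measurable function $F:\bE\to[0,\infty]$ which is symmetric, that is, invariant under permutations of the entries. It has \emph{order at most $k$} if it vanishes on $E^n$ for $n>k$. We put
\[
\widehat F(\bz)=\sum_{I\subseteq[|\bz|]}F(\bz_I),
\]
and say that $F$ \emph{majorizes} a function $\Psi$ if $\Psi\le\widehat F$ everywhere on $\bE$.
\end{definition}

Non-negative functions on $E$ are regarded as kernels supported on $E^1$. The kernel $\one_\varnothing$, the indicator of $E^0$, majorizes the constant $1$ and has integral $1$.

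If $\mu(E)<\infty$, we let $\bZ$ be a random tuple with law $e^{-\mu(E)}\Lambda$. Its entries are the points of a Poisson random measure $N$ with intensity $\mu$. By \eqref{eq:split} with $m=2$,
\begin{equation}\label{eq:mecke}
\E\widehat F(\bZ)=\Lambda(F).
\end{equation}

Let $X$ be a Banach space and $1\le p<\infty$. We write
\[
R_p(x_1,\dots,x_n)=\Big(\frac1{2^n}\sum_{\eps\in\{-1,1\}^n}\Big\|\sum_{i=1}^n\eps_ix_i\Big\|^p\Big)^{1/p},\qquad R_p(\varnothing)=0.
\]
Simple functions $f:E\to X$ are assumed to vanish outside a set of finite measure, and we put $f(\bz)=(f(z_1),\dots,f(z_n))$.

\begin{definition}[Kernel norm]\label{def:norm}
For a simple function $f:E\to X$ and $k\in\{1,2,\dots,\infty\}$, let $\|f\|_{\cK_{p,k}}$ be the infimum of $\Lambda(F)^{1/p}$ over all kernels $F$ of order at most $k$ which majorize $R_p(f(\cdot))^p$. For $k=\infty$ we write $\|f\|_{\cK_p}$ or $\|f\|_{\cK_p(E;X)}$.
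\end{definition}

These functionals are homogeneous. They satisfy the triangle inequality, because $(a+b)^p=\inf_{0<\theta<1}(\theta^{1-p}a^p+(1-\theta)^{1-p}b^p)$. They do not change if $f$ is altered on a null set $A$, since one can add the kernel $\infty\cdot\one_A$. Nor do they change if $E$ is replaced by a measurable subset outside which $f$ vanishes, since kernels can be restricted or extended by zero. We may therefore assume that $\mu(E)<\infty$.

Upper bounds are obtained by exhibiting a kernel. For lower bounds, let $\bS$ be a random tuple with $\E\widehat F(\bS)\le\Lambda(F)$ for all kernels of order at most $k$. Then
\begin{equation}\label{eq:test}
\big(\E R_p(f(\bS))^p\big)^{1/p}\le\|f\|_{\cK_{p,k}}.
\end{equation}

\subsection{Majorants for subadditive functionals}

In the next two lemmas $\mu(E)<\infty$. The first is the Fock space isometry of Last and Penrose \cite{LP11}, which has a short proof in this setting.

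\begin{lemma}\label{lem:Fock}
Let $G:\bE\to\R$ be bounded, measurable and symmetric, and put
\[
g(\bz)=\E G(\bZ\bz),\qquad a(\bz)=\sum_{A\subseteq[|\bz|]}(-1)^{|\bz|-|A|}g(\bz_A).
\]
Then $\Lambda(a^2)=\E G(\bZ)^2$.
\end{lemma}

\begin{proof}
Expand $a(\bz)^2$ as a sum over pairs $(A,B)$. Apply \eqref{eq:split} to the partition into $A\cap B$, $A\setminus B$, $B\setminus A$ and the remaining indices. This gives
\[
\Lambda(a^2)=e^{\mu(E)}\int\Big(\int(-1)^{|\bv|}g(\bu\bv)\dd\Lambda(\bv)\Big)^2\dd\Lambda(\bu).
\]
By \eqref{eq:split} again, $e^{\mu(E)}$ times the inner integral equals
\[
\iint(-1)^{|\bv|}G(\bu\bv\bw)\dd\Lambda(\bv)\dd\Lambda(\bw)=\int G(\bu\by)\sum_{I\subseteq[|\by|]}(-1)^{|I|}\dd\Lambda(\by)=G(\bu).
\]
Hence $\Lambda(a^2)=e^{-\mu(E)}\Lambda(G^2)=\E G(\bZ)^2$.
\end{proof}

We call a symmetric measurable function $\Phi:\bE\to[0,\infty)$ \emph{subadditive} if
\[
\Phi(\by)\le\Phi(\by\bz)\le\Phi(\by)+\Phi(\bz),\qquad\by,\bz\in\bE.
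\]
By Jensen's inequality and the triangle inequality, $R_p(f(\cdot))$ is subadditive. The following lemma is the Poisson analogue of the theorem of Li \cite{Li26}, and the idea of its proof is his.

\begin{lemma}\label{lem:Li}
Let $\Phi$ be subadditive. There are kernels $F_t$, $t>0$, jointly measurable in $(t,\bz)$, such that $F_t$ majorizes $\one_{\{\Phi>2t\}}$ and
\[
\Lambda(F_t)\le2\,\P(\Phi(\bZ)>t).
\]
\end{lemma}

\begin{proof}
Put $\alpha=\P(\Phi(\bZ)\le t)$. If $\alpha\le\frac12$, take $F_t=\one_\varnothing$. Otherwise let $g$ and $a$ be associated with $G=\one_{\{\Phi\le t\}}$ as in Lemma~\ref{lem:Fock}, so that $a(\varnothing)=\alpha$ and $\Lambda(a^2)=\alpha$. Define $F_t(\varnothing)=0$ and $F_t=\alpha^{-2}a^2$ elsewhere. Then
\[
\Lambda(F_t)=\frac{\alpha-\alpha^2}{\alpha^2}\le2(1-\alpha).
\]
Joint measurability follows from Fubini's theorem.

Let $\bz\in E^n$ satisfy $\Phi(\bz)>2t$. Expanding the squares, we find
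\[
\sum_{I\subseteq[n]}(-1)^{|I|}a(\bz_I)^2=\sum_{A,B\subseteq[n]}(-1)^{|A|+|B|}g(\bz_A)g(\bz_B)\sum_{A\cup B\subseteq I\subseteq[n]}(-1)^{|I|}.
\]
The last sum vanishes unless $A\cup B=[n]$. In that case $\Phi(\bz_A)+\Phi(\bz_B)\ge\Phi(\bz)>2t$, so that, say, $\Phi(\bz_A)>t$. Then $\Phi(\bZ\bz_A)>t$ surely, and $g(\bz_A)=0$. Thus the whole expression is zero. Isolating the term $I=\emptyset$ gives $\alpha^2\le\sum_{I\ne\emptyset}a(\bz_I)^2$, which means that $\widehat{F_t}(\bz)\ge1$.
\end{proof}

As in \cite{DMN13}, we write $\|f\|_{\nu_p}=\|\int_Ef\dd\tilde N\|_{L^p(\Omega;X)}$, where $\tilde N=N-\mu$.

\begin{theorem}[Two-sided bounds in arbitrary Banach spaces]\label{thm:det}
Let $X$ be a Banach space and $1\le p<\infty$. Every simple function $f:E\to X$ satisfies
\[
\tfrac12\|f\|_{\nu_p}\le\|f\|_{\cK_p}\le8\|f\|_{\nu_p}.
\]
\end{theorem}

\begin{proof}
Put $\Phi=R_p(f(\cdot))$ and $\rho=(\E\Phi(\bZ)^p)^{1/p}$. With $F_t$ as in Lemma~\ref{lem:Li}, consider the kernel
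\[
F=2^p\int_0^\infty pt^{p-1}F_t\dd t.
\]
It satisfies $\widehat F\ge2^p\int_0^{\Phi/2}pt^{p-1}\dd t=\Phi^p$ and $\Lambda(F)\le2^{p+1}\rho^p$. Together with \eqref{eq:mecke} and \eqref{eq:test} this shows that
\begin{equation}\label{eq:rho}
\rho\le\|f\|_{\cK_p}\le4\rho.
\end{equation}
Now attach independent random signs to the entries of $\bZ$. The points with sign $\pm1$ form independent Poisson random measures $N_\pm$ with intensity $\mu/2$. With $Y_\pm=\int f\dd\tilde N_\pm$ we have
\[
\rho=\|Y_+-Y_-\|_{L^p(\Omega;X)},\qquad\|f\|_{\nu_p}=\|Y_++Y_-\|_{L^p(\Omega;X)}.
\]
Since $Y_+$ and $Y_-$ are independent, centered and identically distributed, both numbers lie between $\|Y_+\|_{L^p}$ and $2\|Y_+\|_{L^p}$. Hence $\frac12\|f\|_{\nu_p}\le\rho\le2\|f\|_{\nu_p}$.
\end{proof}

\begin{remark}
Replacing $R_p$ by an equivalent quantity in Definition~\ref{def:norm} gives an equivalent norm. In a Banach lattice with finite cotype one may thus use the square function $\|(\sum_i|x_i|^2)^{1/2}\|$, see \cite[Section 7.2]{HNVW2}. In a general space one may use the chaining functional of Bednorz and Lata{\l}a \cite{BL14}. In both cases the average over signs disappears from the definition.
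\end{remark}

\section{The It\^o isomorphism in UMD Banach spaces}\label{sec:UMD}

Let $(J,\mathscr J,\nu)$ be $\sigma$-finite, and let $N$ be a Poisson random measure on $\R_+\times J$ with intensity $\mathrm dt\times\nu$ and natural filtration $(\mathscr F_t)$. A \emph{simple, adapted process} is a finite sum
\[
\phi=\sum_{i,j}\one_{(t_i,t_{i+1}]\times A_j}\,y_{ij}.
\]
Here the sets $A_j$ are disjoint and of finite measure, and $y_{ij}$ is bounded, $\mathscr F_{t_i}$-measurable and takes values in a finite-dimensional subspace of $X$. The paths of $\phi$ lie in a finite-dimensional space, so $\|\phi\|_{\cK_p}$ is a random variable.

For UMD spaces and their constants $\beta_{p,X}$ we refer to \cite[Chapter 4]{HNVW1}. Two martingale difference sequences are \emph{tangent} if their $n$-th terms have the same conditional law given the past, for every $n$. We need the decoupling theorem of Hitczenko and McConnell, see \cite[Theorem 1.1]{Yar20b}.

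\begin{theorem}\label{thm:dec}
If $X$ is a UMD space and $1\le p<\infty$, then tangent $X$-valued martingale difference sequences $(d_n)$ and $(e_n)$ satisfy
\[
\E\sup_l\Big\|\sum_{n\le l}d_n\Big\|^p\eqsim_{p,X}\E\sup_l\Big\|\sum_{n\le l}e_n\Big\|^p.
\]
\end{theorem}

We also recall that for finitely many independent centered random variables $\xi_n$, symmetrization and L\'evy's inequality give
\begin{equation}\label{eq:levy}
\E\max_l\Big\|\sum_{n\le l}\xi_n\Big\|^p\le4^p\,\E\Big\|\sum_n\xi_n\Big\|^p.
\end{equation}

\begin{theorem}[It\^o isomorphism]\label{thm:UMD}
Let $X$ be a UMD space and $1\le p<\infty$. For every simple, adapted $X$-valued process $\phi$ and every $B\in\mathscr J$,
\[
\E\sup_{t>0}\Big\|\int_{(0,t]\times B}\phi\dd\tilde N\Big\|^p\eqsim_{p,X}\E\|\phi\one_B\|^p_{\cK_p(\R_+\times J;X)}.
\]
\end{theorem}

\begin{proof}
We may assume that $B=J$. Let $N'$ be an independent copy of $N$ and put
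\[
d_i=\sum_j\tilde N((t_i,t_{i+1}]\times A_j)\,y_{ij},\qquad e_i=\sum_j\tilde N'((t_i,t_{i+1}]\times A_j)\,y_{ij}.
\]
These sequences are tangent for the joint filtration of $N$ and $N'$. Given $N$, the $e_i$ are independent and centered, and their sum is the Poisson integral of a deterministic function. We apply Theorem~\ref{thm:dec}, and then \eqref{eq:levy} and Theorem~\ref{thm:det} conditionally on $N$, to obtain
\[
\E\max_i\Big\|\int_{(0,t_i]\times J}\phi\dd\tilde N\Big\|^p\eqsim_{p,X}\E\|\phi\|_{\nu_p}^p\eqsim_p\E\|\phi\|_{\cK_p}^p.
\]
The constants do not depend on the partition. Refining it, we conclude by right-continuity of the paths and monotone convergence.
\end{proof}

\begin{remark}\label{rem:sharp}
Neither hypothesis can be weakened. Let $N$ be a standard Poisson process, and suppose that the left-hand side in Theorem~\ref{thm:UMD} is equivalent to $\E\,\Theta(\phi)$ for some functional $\Theta$ on simple functions. Applying this to $\phi$, and also to each of its paths, gives
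\begin{equation}\label{eq:dec}
\E\sup_t\Big\|\int_0^t\phi\dd\tilde N\Big\|^p\eqsim\E\sup_t\Big\|\int_0^t\phi\dd\tilde N'\Big\|^p.
\end{equation}
For $p\ge1$ this characterizes the UMD property, see \cite[(1.5)]{Yar20b}.

For $p<1$, \eqref{eq:dec} fails already in $\R$. Take $\xi_n=\min\{\tilde N((2n,2n+1]),m\}$ and
\[
\phi=\sum_{n=1}^m\big(\one_{(2n,2n+1]}+L\xi_n\one_{(2n+1,2n+1+1/L]}\big).
\]
The jumps in the short intervals change either side of \eqref{eq:dec} by at most $mL^{p-1}\E|\xi_1|^p$, which tends to $0$ as $L\to\infty$. The compensator of the $n$-th short interval adds $-\xi_n$ to the integral. On the left this cancels the preceding increment, up to a truncation error with expectation $O(1/m)$. So the left-hand side is $O((\log m)^p)$ for large $L$. On the right the increments of $\tilde N'$ are independent of the $\xi_n$, and the central limit theorem gives a lower bound $c_pm^{p/2}$.
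\end{remark}

The same norm yields a Burkholder--Rosenthal inequality in all UMD spaces. For $L^q$-spaces such inequalities are proved in \cite{DY19}.

\begin{corollary}\label{cor:BR}
Let $X$ be a UMD space and $1\le p<\infty$. Let $(d_n)_{n=1}^m$ be an $X$-valued martingale difference sequence on a finite probability space. Let $\lambda_n$ be the conditional law of $d_n$ given the past, and put $\lambda=\sum_n\lambda_n$. Then
\[
\E\max_l\Big\|\sum_{n\le l}d_n\Big\|^p\eqsim_{p,X}\E\|\mathrm{id}\|^p_{\cK_p((X,\lambda);X)}.
\]
\end{corollary}

\begin{proof}
On an extension of the probability space, choose $\xi_1,\dots,\xi_m$ which, given $\omega$, are independent with laws $\lambda_n(\omega)$. They are tangent to $(d_n)$. By Theorem~\ref{thm:dec}, \eqref{eq:levy} and symmetrization, it suffices to show for fixed $\omega$ that
\[
\E R_p(\xi_1,\dots,\xi_m)^p\eqsim_{p,X}\|\mathrm{id}\|^p_{\cK_p}.
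\]
Expanding $\lambda^{\otimes k}$ shows that $\E\widehat F(\xi_1,\dots,\xi_m)\le\Lambda(F)$ for every kernel $F$. Thus $\lesssim$ follows from \eqref{eq:test}.

Conversely, up to order, $\bZ$ consists of $\kappa_n$ independent copies of each $\xi_n$, where the $\kappa_n$ are independent Poisson variables with mean $1$. Select one of the copies of each $\xi_n$ at random. Jensen's inequality then gives
\[
\E R_p(\bZ)^p\le\E R_p(\kappa_1\xi_1,\dots,\kappa_m\xi_m)^p.
\]
Since $X$ has finite cotype and the $\kappa_n$ have all moments, the Maurey--Pisier comparison theorem \cite[Section 7.2]{HNVW2} bounds the right-hand side by a constant times $\E R_p(\xi_1,\dots,\xi_m)^p$. Now use \eqref{eq:rho}.
\end{proof}

\section{Kernels of bounded order}\label{sec:order}

We say that $X$ has \emph{finite order} if for every $1\le p<\infty$ there are $k,C<\infty$ such that
\begin{equation}\label{eq:order}
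\|f\|_{\cK_{p,k}}\le C\|f\|_{\cK_p}
\end{equation}
for all measure spaces $E$ and all simple $f:E\to X$. We abbreviate $L^r=L^r(E;X)$, and norms of sum spaces refer to decompositions into simple functions. For kernels $F$ and $G$ we put $(F*G)(\bz)=\sum_IF(\bz_I)G(\bz_{I^c})$. Orders add under this product, and $\Lambda(F*G)=\Lambda(F)\Lambda(G)$ by \eqref{eq:split}.

\begin{lemma}\label{lem:order}
Let $1\le p,q<\infty$, $1\le k\le\infty$ and $L=\lceil p/q\rceil$. Then
\begin{enumerate}[\rm(i)]
\item $\|f\|_{\cK_{p,\lceil p\rceil}}\lesssim_p\|f\|_{L^1\cap L^p}$;
\item $\|f\|_{\cK_{p,kL}}\lesssim_{p,q}\max\{\|f\|_{\cK_{q,k}},\|f\|_{L^\infty}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u=\|f(\cdot)\|$ and normalize so that $\int u^r\dd\mu\le1$ for $1\le r\le p$. Put $U(\bz)=\sum_iu(z_i)$, so that $R_p(f(\cdot))\le U$. For $0<r\le1$ the kernel $\one_\varnothing+u$ majorizes $U^r$. For $r>1$,
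\[
U(\bz)^r\le2^{r-1}\sum_i\Big(u(z_i)^r+u(z_i)\Big(\sum_{j\ne i}u(z_j)\Big)^{r-1}\Big).
\]
So if $G$ majorizes $U^{r-1}$, then $2^{r-1}(u^r+u*G)$ majorizes $U^r$. By induction, $U^p$ is majorized by a kernel of order at most $\lceil p\rceil$ whose integral is bounded in terms of $p$.

(ii) Put $\Phi=R_q(f(\cdot))$. By scaling we may assume that $\|f(\cdot)\|\le1$ everywhere, and that $\Phi^q$ is majorized by a kernel $F$ of order at most $k$ with $\Lambda(F)\le1$. Let $\bz$ be such that $t:=\Phi(\bz)/L-1>0$. Cut $\bz$ into consecutive blocks, closing a block as soon as $\Phi\ge t$ on it. Then $\Phi<t+1$ on each closed block and $\Phi<t$ on the remainder. Since $\Phi(\bz)=L(t+1)$, subadditivity shows that at least $L$ blocks are closed. Multiplying the inequalities $\widehat F\ge t^q$ for $L$ of them gives $\widehat{F^{*L}}(\bz)\ge t^{qL}$. As $p\le qL$, the kernel $(2L)^p(\one_\varnothing+F^{*L})$ majorizes $\Phi^p$. It has order at most $kL$ and integral at most $2(2L)^p$. Finally, $R_p\lesssim_{p,q}R_q$ by the Kahane--Khintchine inequalities.
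\end{proof}

The next result is a form of Hoffmann-J{\o}rgensen's inequality \cite{HJ74}.

\begin{proposition}\label{prop:HJ}
For every Banach space $X$ and all $1\le p,q<\infty$,
\[
\|f\|_{\cK_p}\eqsim_{p,q}\|f\|_{(\cK_q\cap L^\infty)+(L^1\cap L^p)}.
\]
If \eqref{eq:order} holds for one exponent and some finite $k$, then $X$ has finite order.
\end{proposition}

\begin{proof}
The estimate $\lesssim$ follows from Lemma~\ref{lem:order}. For the converse, let $b=\|f\|_{\cK_p}>0$, $A=\{\|f\|>2b\}$, $h=f\one_A$ and $g=f-h$. By \eqref{eq:rho} and Markov's inequality, $\P(N(A)\ge1)\le\frac12$. Hence $\mu(A)\le\log2$. Restricting to the event $N(A)=1$, we find
\[
b^p\ge\E R_p(f(\bZ))^p\ge e^{-\mu(A)}\int_A\|f\|^p\dd\mu.
\]
Therefore $\|h\|_{L^1}\le\|h\|_{L^p}\le2b$. Moreover, $\|g\|_{L^\infty}\le2b$ and $\|g\|_{\cK_p}\le b$. Lemma~\ref{lem:order}(ii), with $p$ and $q$ interchanged, gives $\|g\|_{\cK_q}\lesssim_{p,q}b$.

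If \eqref{eq:order} holds with exponent $q$ and order $k$, then also $\|g\|_{\cK_{q,k}}\lesssim b$. Applying Lemma~\ref{lem:order} to $g$ and $h$ yields \eqref{eq:order} with exponent $p$ and order $\max\{kL,\lceil p\rceil\}$.
\end{proof}

\begin{example}[Type and cotype]\label{ex:type}
If $X$ has type $s\in(1,2]$, the kernel $C\|f(\cdot)\|^s$ shows that $\|f\|_{\cK_{s,1}}\lesssim\|f\|_{L^s}$. For $p\ge s$, truncate $f$ at the height $\|f\|_{L^s\cap L^p}$. The upper part lives on a set of measure at most $1$, so Lemma~\ref{lem:order} gives $\|f\|_{\cK_{p,\lceil p\rceil}}\lesssim\|f\|_{L^s\cap L^p}$. For $p\le s$ the space also has type $p$, and the inequality $u^p\le a^p+a^{p-s}u^s$, for $u\ge0$ and $a>0$, gives $\|f\|_{\cK_{p,1}}\lesssim\|f\|_{L^s+L^p}$.

If $X$ has cotype $s<\infty$, then \eqref{eq:rho} gives $\|f\|_{L^r}\lesssim\|f\|_{\cK_r}$ for every $r\ge s$. Hence $\|f\|_{L^s\cap L^p}\lesssim\|f\|_{\cK_p}$ for $p\ge s$. For $p\le s$, Proposition~\ref{prop:HJ} with $q=s$ gives $\|f\|_{L^s+L^p}\lesssim\|f\|_{\cK_p}$.

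For UMD spaces, Theorem~\ref{thm:UMD} thus recovers \cite[Theorems 2.11 and 2.13]{DMN13} and extends them to $p=1$.
\end{example}

\begin{example}[Iterated Lebesgue spaces]\label{ex:Lq}
If $H$ is a Hilbert space, then $\cK_2(E;H)=\cK_{2,1}(E;H)=L^2(E;H)$ on simple functions, so $H$ has finite order. Let $X=L^q(S;Y)$ with $1\le q<\infty$. Fubini's theorem for $\nu_q$, Theorem~\ref{thm:det} and Proposition~\ref{prop:HJ} show that the norm of $\cK_p(E;X)$ is equivalent to that of
\begin{equation}\label{eq:rec}
\big(L^q(S;\cK_q(E;Y))\cap L^\infty(E;X)\big)+\big(L^1(E;X)\cap L^p(E;X)\big).
\end{equation}
Iterating \eqref{eq:rec} gives a closed formula for every space $L^{q_1}(S_1;\cdots L^{q_n}(S_n;H))$, and hence for its subspaces. For $Y=\R$ the result is equivalent to the formulas of \cite{Dir14}.

All these spaces have finite order. Indeed, let $Y$ satisfy \eqref{eq:order} with exponent $q$ and some $k\ge\lceil q\rceil$. If the values of $f$ are simple functions on $S$, then $R_q(f(\cdot))^q$ is a finite sum $\sum_lw_lR_q(f_l(\cdot))^q$ with $f_l:E\to Y$ and $w_l>0$. Adding kernels, we obtain
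\[
\|f\|^q_{\cK_{q,k}}\le\sum_lw_l\|f_l\|^q_{\cK_{q,k}}\lesssim\sum_lw_l\|f_l\|_{\nu_q}^q=\|f\|_{\nu_q}^q.
\]
By Lemma~\ref{lem:order}(i) this extends by approximation to all simple $f$. Now apply Proposition~\ref{prop:HJ}.
\end{example}

In view of these examples one might expect every UMD space to have finite order. This is false. The construction uses the classical $k$-wise independent variables given by random polynomials \cite{Jof74}.

\begin{theorem}[Unbounded order is necessary]\label{thm:counter}
For every $\delta>0$ there is a Banach space $X$ with $\beta_{2,X}\le1+\delta$ in which \eqref{eq:order} fails for all $1\le p<\infty$ and all $k,C<\infty$.
\end{theorem}

\begin{proof}
Fix $k\ge1$ and a prime $r\ge k$, and put $q=4k$. Let $E=\mathbb F_r^2$, and let $\mu$ give mass $1/r$ to each point. Let $\mathscr B$ consist of the graphs of the $r^k$ polynomials of degree less than $k$. Each $B\in\mathscr B$ has $r$ points and measure $1$. Let $V$ be $\mathbb C^E$ with the norm
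\[
\|x\|_V=\Big(\sum_{B\in\mathscr B}\|x\one_B\|_{\ell^2}^q\Big)^{1/q}.
\]
Since $V$ is isometric to a subspace of $\ell^q(\ell^2)$, we have $\beta_{2,V}\le C_k$ with $C_k$ independent of $r$. Choose $\theta=\theta_k\in(0,1)$ with $C_k^\theta\le1+\delta$, and let $X_{k,r}=[\ell^2(E),V]_\theta$ be the complex interpolation space. By interpolation of UMD constants \cite[Section 4.2]{HNVW1}, $\beta_{2,X_{k,r}}\le1+\delta$. The $\ell^2$-sum $X$ of all the spaces $X_{k,r}$ satisfies the same bound.

Since $\|\cdot\|_{\cK_{p,k}}$ decreases with $k$, it suffices to disprove \eqref{eq:order} when $p\le4k$. Let $f:E\to X_{k,r}\subseteq X$ send $z$ to the unit vector $e_z$.

We first bound $\|f\|_{\cK_{p,k}}$ from below. For $B\in\mathscr B$ and signs $\eps_z$, the functional $x\mapsto\sum_{z\in B}\eps_zx_z$ has norm at most $\sqrt r$ on $\ell^2(E)$ and on $V$, and hence on $X_{k,r}$. It takes the value $r$ at $\sum_{z\in B}\eps_ze_z$, so this vector has norm at least $\sqrt r$. Let $\bS$ list the points of a uniformly chosen $B\in\mathscr B$. By Lagrange interpolation, $j\le k$ given distinct points lie in $B$ with probability at most $r^{-j}$. Therefore $\E\widehat F(\bS)\le\Lambda(F)$ for all kernels of order at most $k$, and \eqref{eq:test} gives
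\[
\|f\|_{\cK_{p,k}}\ge r^{1/2}.
\]

Next let $Y=\int f\dd\tilde N$. For $B\in\mathscr B$ we have $\|Y\one_B\|_{\ell^2}\le N(B)+1$, and $N(B)$ is Poisson with mean $1$. Hence
\[
\|Y\|_{L^q(\Omega;V)}\lesssim_kr^{k/q}=r^{1/4}.
\]
The graphs of the $r$ constant polynomials partition $E$, so the triangle inequality in $L^{q/2}(\Omega)$ gives $\|Y\|_{L^q(\Omega;\ell^2)}\lesssim_kr^{1/2}$. By Theorem~\ref{thm:det}, the interpolation inequality and H\"older's inequality,
\[
\|f\|_{\cK_p}\le8\|Y\|_{L^q(\Omega;\ell^2)}^{1-\theta}\|Y\|_{L^q(\Omega;V)}^\theta\lesssim_kr^{1/2-\theta/4}.
\]
Letting $r\to\infty$ completes the proof.
\end{proof}

Theorem~\ref{thm:counter} does not exclude every conceivable closed formula. It shows that the series in \eqref{eq:normIntro} cannot be truncated in a general UMD space, although it can be in the spaces of Example~\ref{ex:Lq}.

\section{L\'evy measures}\label{sec:Levy}

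Let $X$ be a separable Banach space. A symmetric $\sigma$-finite Borel measure $\lambda$ on $X$ with $\lambda(\{0\})=0$ is a \emph{L\'evy measure} if
\[
x^*\mapsto\exp\int_X\big(\cos\langle x,x^*\rangle-1\big)\dd\lambda(x)
\]
is the characteristic function of a probability measure on $X$. The non-symmetric case reduces to this one by symmetrization \cite[Section 5.4]{Lin86}. Integrability criteria are known in Hilbert spaces and $L^q$-spaces. In UMD spaces, van Neerven and Riedle \cite{NR24} gave a criterion in terms of the expectation of a random $\gamma$-norm, and their paper also describes the history of the problem. The following criterion holds in every separable space. Kernels are taken over $(E,\mu)=(X,\lambda)$, and $(\eps_n)$ is a Rademacher sequence.

\begin{theorem}[Characterization of L\'evy measures]\label{thm:Levy}
A symmetric $\sigma$-finite Borel measure $\lambda$ on $X$ with $\lambda(\{0\})=0$ is a L\'evy measure if and only if there is a kernel $F$ with $\Lambda(F)<\infty$ such that, for every sequence $\bx=(x_n)_{n\ge1}$ in $X$,
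\[
\sum_{I\subseteq\N\ \mathrm{finite}}F(\bx_I)<\infty\quad\Longrightarrow\quad\sum_n\eps_nx_n\ \text{converges in }L^1(\Omega;X).
\]
\end{theorem}

\begin{proof}
Partition $X$ into Borel sets $E_1,E_2,\dots$ of finite measure, and let $\bZ^j$ be independent Poisson tuples for the measures $\lambda|_{E_j}$. Let $Y_j$ be the sum of the entries of $\bZ^j$, taken with independent random signs. The $Y_j$ are independent and symmetric, with characteristic functions $\exp\int_{E_j}(\cos\langle x,x^*\rangle-1)\dd\lambda$. By the It\^o--Nisio theorem \cite[Section 6.4]{HNVW2}, $\lambda$ is a L\'evy measure if and only if $\sum_jY_j$ converges in probability.

Suppose that $F$ exists, and let $\bx$ be the concatenation of the $\bZ^j$. By \eqref{eq:mecke} and monotone convergence, $\E\sum_IF(\bx_I)=\Lambda(F)<\infty$. Hence $\sum_jY_j$ converges in $L^1$ conditionally on almost every $\bx$, and so it converges in probability.

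Conversely, suppose that $\sum_jY_j$ converges in probability. By the Kahane--Khintchine and Paley--Zygmund inequalities, the norm of a Rademacher sum is at least half its mean with probability bounded below by an absolute constant. It follows that $R_1(\bZ^{m+1}\cdots\bZ^{m'})\to0$ in probability as $m,m'\to\infty$. We can therefore group the $E_j$ into consecutive finite unions $D_0,D_1,\dots$ such that, for $l\ge1$, the Poisson tuple of $D_l$ satisfies $R_1>2^{-l}$ with probability at most $2^{-l}$.

Lemma~\ref{lem:Li} provides kernels $F^l$ over $D_l$ which majorize $\one_{\{R_1>2^{1-l}\}}$ and satisfy $\Lambda(F^l)\le2^{1-l}$. Extend them by zero and put
\[
F=\sum_{l\ge1}F^l+\sum_{l\ge0}\frac{2^{-l}}{1+\lambda(D_l)}\one_{D_l}.
\]
Then $\Lambda(F)<\infty$. Let $\bx$ satisfy $\sum_IF(\bx_I)<\infty$. Because of the second sum, the terms of $\bx$ in $D_l$ form a finite tuple $\bx^l$. Because of the first, $\widehat{F^l}(\bx^l)<1$ for all large $l$, and hence $R_1(\bx^l)\le2^{1-l}$ for these $l$. By subadditivity of $R_1$, the partial sums of $\sum_n\eps_nx_n$ form a Cauchy sequence in $L^1(\Omega;X)$.
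\end{proof}

In a Hilbert space the implication in Theorem~\ref{thm:Levy} holds for the first-order kernel $F(x)=\min\{\|x\|^2,1\}$, and $\Lambda(F)<\infty$ is then the classical condition.

\end{document}
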